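\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bO}{{\bf O}}
\newcommand{\be}{{\bf e}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bz}{{\bf z}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{\bf Recovering an Algebraic Curve from Two Projections\\
by Counting Covers of the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth irreducible non-planar curve in $\C\PP^3$, of degree $d$ and
genus $g$, is projected from two generic unknown points. Fryers,
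Kaminski and Teicher stated that the generalized Kruppa equation of
the two images has finitely many solutions exactly when the class
$m=2d+2g-2$ is at least $7$. We give a short proof, based on a
dimension count and on the finiteness of the set of covers of the line
with given degree and branch points. The statement needs one
correction: it fails for the curves $(1:t:t^{d-1}:t^d)$, $d\ge5$, and,
up to projective equivalence, for no others. The earlier argument is
incomplete, and the finiteness was recently listed as an open problem.

We then recover the curve. The two cones over the images meet in the
curve and in one further component, of degree $d(d-1)$. We prove this
without computing a monodromy group.
\end{abstract}

%=====================
\section{Introduction}

Let $X\subset\PP^3=\C\PP^3$ be a smooth irreducible curve of degree
$d$ and genus $g$, contained in no plane. Two projections
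$\pi_1,\pi_2$, with centers $\bO_1,\bO_2$, map it to plane curves
$Y_1,Y_2$. We are given the equations of $Y_1$ and $Y_2$, and we look
first for the projections and then for $X$. Throughout, $X$ is fixed
and arbitrary. The word {\it generic}, applied to the centers, means
that $(\bO_1,\bO_2)$ lies in a dense Zariski open subset of
$\PP^3\times\PP^3$, which depends on $X$.

Modulo projective transformations, the pair of projections is
described by its fundamental matrix. Fryers, Kaminski and Teicher
\cite{FKT} found an equation for this matrix in terms of $Y_1$ and
$Y_2$, the generalized Kruppa equation. Their main theorem
\cite[Theorem 2]{FKT} asserts that, for generic centers, the equation
has finitely many solutions if and only if $m=2d+2g-2\ge7$.

This cannot be proved for every $X$, because it is false for
$$
X_d=\{(1:t:t^{d-1}:t^d)\ :\ t\in\PP^1\},\qquad d\ge5 .
$$
We prove it for all curves not projectively equivalent to one of
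these. The idea is that a solution of the equation is a pair of
projections of $X$ onto a {\it line} with the same discriminant. A
discriminant allows only finitely many covers of the line, so the pairs
of projections with equal discriminants depend on four essential
parameters. Choosing a center on each of the two axes adds two. This
makes six, the dimension of the space of pairs of centers, and so
generic centers admit finitely many solutions.

We also reprove the two theorems of \cite{FKT} that accompany this
one, namely the Kruppa equation itself and the reconstruction of $X$
from the two cones. Our three theorems are numbered as in the arXiv
version of \cite{FKT}, and no result of that paper is used. Section
\ref{sec:operators} fixes the notation, Section \ref{sec:two} contains
the proofs, and Section \ref{sec:discussion} compares them with
earlier work.

%=============================
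\section{Projection operators}
\label{sec:operators}

We write $\cong$ for equality up to a non-zero constant factor. The
projection $\pi_i$ is given by a $3\times4$ matrix $\bM_i$ with kernel
$\bO_i$. The line $\bL$ through $\bO_1$ and $\bO_2$ is the {\it
baseline}, and the planes containing it are the {\it epipolar planes}.
The first {\it epipole} is $\be_1=\pi_1(\bO_2)$. The {\it fundamental
matrix} $\bF$ sends a point $\bp$ of the first image to the line
$\pi_2(\pi_1^{-1}(\bp))$ of the second. It determines $(\bM_1,\bM_2)$
modulo $\PGL_4$; see \cite{HZ}.

Similarly, a $2\times4$ matrix $\bA$ of rank $2$ is a projection onto
$\PP^1$. Its kernel is a line $\bL_\bA$, which we call its {\it axis}.
Put
$$
\bJ=\left[\begin{array}{cc}0&-1\\1&0\end{array}\right].
$$
The plane through $\bL_\bA$ lying over $\bz\in\PP^1$ has coordinates
$\bA^T\bJ\bz$. The axis passes through $\bO_i$ exactly when
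$\bA=\bN_i\bM_i$ for a $2\times3$ matrix $\bN_i$, which is then unique
and of rank $2$.

If $\bN$ is a $2\times3$ matrix whose kernel is the point $\be$, then
$\bN^T\bJ\bN$ is skew-symmetric with kernel $\be$. Hence, as linear
maps of $\bp$,
\begin{equation}\label{eq:cross}
\be\times\bp\cong\bN^T\bJ\bN\bp .
\end{equation}
If $\bA=\bN_1\bM_1=\bN_2\bM_2$ has the baseline as its axis, then
\begin{equation}\label{eq:true}
\be_1=\ker\bN_1,\qquad \bF\cong\bN_2^T\bJ\bN_1 .
\end{equation}
Indeed, the ray of $\bp$ lies in the epipolar plane over
$\bz=\bN_1\bp$, and $\pi_2$ maps this plane to the line
$\bN_2^T\bJ\bz$.

%==========================================================
\section{Two projections from unknown centers}
\label{sec:two}

\subsection{Single projection}

We recall some classical facts on duality (see \cite{Harris}). The
planes containing a tangent line of $X$ form an irreducible surface
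$X^\star$ of degree $m=2d+2g-2$. Let $\Upsilon$ be its equation. A
generic center $\bO_i$ lies on no tangent line. The tangent planes
through it are the pull-backs of the lines belonging to the dual curve
$Y_i^\star$. A generic plane section of $X^\star$ is reduced, so the
irreducible equation of $Y_i^\star$ is
\begin{equation}\label{eq:dual}
\phi_i({\bf l})=\Upsilon(\bM_i^T{\bf l}).
\end{equation}
In particular $m$ is the class of $Y_i$.

Now we project onto a line. Let $\Omega\subset\PP^7$ be the open set
of $2\times4$ matrices of rank $2$, modulo scalars, whose axis is not
tangent to $X$. The axis is allowed to meet $X$. To $\bA\in\Omega$ we
attach three objects:
\begin{enumerate}
\item the morphism $\eta_\bA:X\to\PP^1$ extending $x\mapsto\bA x$,
which is not constant because $X$ is not planar;
\item the finite set $S_\bA=X\cap\bL_\bA$;
\item the {\it discriminant} $\beta_\bA(\bz)=\Upsilon(\bA^T\bJ\bz)$, a
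binary form of degree $m$.
\end{enumerate}
As the axis is not a tangent line, the common zeros on $X$ of the two
rows of $\bA$ are simple. Therefore
\begin{equation}\label{eq:bundle}
\OO_X(1)\simeq\eta_\bA^*\OO_{\PP^1}(1)\otimes\OO_X(S_\bA).
\end{equation}

\begin{lemma}\label{lem:zeros}
The zero set of $\beta_\bA$ consists of the branch points of
$\eta_\bA$ and the points of $\eta_\bA(S_\bA)$. It is finite and has at
least two elements.
\end{lemma}
\begin{proof}
For $x\notin S_\bA$, the only plane containing the axis and $x$ is the
one over $\eta_\bA(x)$. It is tangent at $x$ exactly when $\eta_\bA$
ramifies there. For $x\in S_\bA$, the axis and the tangent line at $x$
span a single plane, which is the one over $\eta_\bA(x)$. This gives
the zero set.

If it had at most one element, $\eta_\bA$ would be unbranched over a
copy of $\C$, hence an isomorphism. Then $S_\bA$ would have at most one
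point, and (\ref{eq:bundle}) would give $d\le2$. A non-planar curve has
$d\ge3$.
\end{proof}

Thus $\bA\mapsto\beta_\bA$ is a morphism $\beta:\Omega\to\PP^m$. Call
$\bA$ and $\bA'$ {\it equivalent} if some automorphism $\gamma$ of the
abstract curve $X$ satisfies
$$
\eta_{\bA'}=\eta_\bA\circ\gamma,\qquad S_{\bA'}=\gamma^{-1}(S_\bA).
$$

\begin{lemma}\label{lem:covers}
Each fiber of $\beta$ meets only finitely many equivalence classes.
\end{lemma}
\begin{proof}
Fix the discriminant, and let $B$ be its zero set. By Lemma
\ref{lem:zeros}, $\eta_\bA$ restricts to a topological covering of
$\PP^1\setminus B$, of degree at most $d$. There are finitely many such
coverings up to isomorphism, since the fundamental group of
$\PP^1\setminus B$ is finitely generated. An isomorphism between two
of our coverings is holomorphic, and it extends over the punctures to
an automorphism of $X$. For each covering there are finitely many
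choices of $S_\bA$, since it is a subset of the finite set
$\eta_\bA^{-1}(B)$.
\end{proof}

\subsection{Fundamental matrix construction}

The {\it generalized Kruppa equation}, in the unknowns
$(\be,\bF)\in\PP^2\times\PP^8$, is the identity of polynomials in $\bp$
\begin{equation}\label{eq:kruppa}
\phi_2(\bF\bp)=\lambda\,\phi_1(\be\times\bp)
\qquad\mbox{for some }\lambda\ne0 .
\end{equation}
Let $V$ be the set of all its solutions. We compare it with the
varieties
$$
\begin{gathered}
R=\{(\bA_1,\bA_2)\in\Omega\times\Omega\ :\
\beta_{\bA_1}\cong\beta_{\bA_2}\},\\
R(\bO_1,\bO_2)=\{(\bA_1,\bA_2)\in R\ :\
\bA_1\bO_1=\bA_2\bO_2={\bf 0}\}.
\end{gathered}
$$
The point is that $R$ does not depend on the centers.

\begin{prop}\label{prop:dictionary}
Let the centers be generic, and write $\bA_i=\bN_i\bM_i$. Then
$$
(\bA_1,\bA_2)\longmapsto(\be,\bF)=(\ker\bN_1,\ \bN_2^T\bJ\bN_1)
$$
maps $R(\bO_1,\bO_2)$ onto $V$, and every fiber is a copy of $\PGL_2$.
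Hence
$$
\dim V=\dim R(\bO_1,\bO_2)-3 .
$$
\end{prop}
\begin{proof}
Take any $\bN_1,\bN_2$ of rank $2$. Then $\bA_i\in\Omega$, since no
tangent line passes through $\bO_i$. By (\ref{eq:cross}) and
(\ref{eq:dual}),
$$
\phi_1(\be\times\bp)\cong\beta_{\bA_1}(\bN_1\bp),\qquad
\phi_2(\bF\bp)=\beta_{\bA_2}(\bN_1\bp).
$$
So $(\be,\bF)\in V$ if and only if $\beta_{\bA_1}\cong\beta_{\bA_2}$.

Now start from any $(\be,\bF)\in V$, and choose $\bN_1$ with kernel
$\be$. By the first formula above and Lemma \ref{lem:zeros},
$\phi_2(\bF\bp)$ is a product of linear forms whose only common zero is
$\be$. Since $\phi_2$ is irreducible, $\bF$ is singular. If
$\bF{\bf a}={\bf 0}$, the product is invariant under translation by
multiples of ${\bf a}$, so each factor vanishes at ${\bf a}$. Thus
$\ker\bF=\be$, and $\bF=\bN_2^T\bJ\bN_1$ for a unique $\bN_2$, of rank
$2$. The fiber over $(\be,\bF)$ is therefore parametrized by the
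choices of $\bN_1$ modulo scalars, which form a copy of $\PGL_2$.
\end{proof}

In particular every solution has $\bF\be={\bf 0}$ and $\bF$ of rank
$2$. So nothing changes if, as in \cite{FKT}, one adjoins the second
epipole to the unknowns and imposes the usual epipolar constraints.

By (\ref{eq:true}), the true epipolar geometry is the image of a pair
$(\bA,\bA)$, and such a pair clearly belongs to $R$. This proves the
following.

\begin{theorem}\label{thm:kruppa}
For generic centers, the first epipole and the fundamental matrix of
$(\pi_1,\pi_2)$ satisfy equation (\ref{eq:kruppa}).
\end{theorem}

\subsection{Dimension analysis}

It remains to find the dimension of $R$. Rational curves have more
automorphisms than the others, and they require a lemma of linear
algebra.

If $g=0$, identify $X$ with $\PP^1$. The linear forms on $\PP^3$ then
become a four-dimensional space $W$ of binary forms of degree $d$,
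which we also view as polynomials of degree at most $d$ in a
coordinate $t$. For $\gamma\in\PGL_2$ put
$$
W_\gamma=\{w\in W\ :\ w\circ\gamma\in W\}.
$$

\begin{lemma}\label{lem:rational}
Let $g=0$ and $d\ge5$.
\begin{enumerate}
\item $\dim W_\gamma\le2$ for all $\gamma$ outside a proper Zariski
closed subset of $\PGL_2$.
\item If $W_\gamma=W$ for infinitely many $\gamma$, then $X$ is
projectively equivalent to $X_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The condition is Zariski open, so it suffices to find two
$\PGL_2$-translates of $W$ whose sum has dimension at least $6$. Choose
$t$ so that the Wronskian of $W$ does not vanish at $0$. Then $W$ has a
basis $w_i=t^i+O(t^4)$, $0\le i\le3$. As $c\to0$,
$$
c^{-i}w_i(ct)\longrightarrow t^i,\qquad
c^{-i}t^dw_i(c/t)\longrightarrow t^{d-i}.
$$
The eight limits span a space of dimension $\min(8,d+1)\ge6$. So the
translates of $W$ by $t\mapsto ct$ and $t\mapsto c/t$ will do, for
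small $c\ne0$.

2. The stabilizer of $W$ is an infinite algebraic group, so its Lie
algebra contains a non-zero element of $\mathfrak{sl}_2$. This element
is nilpotent or diagonalizable. In a suitable coordinate, $W$ is
therefore stable under $\partial_t$ or under $t\partial_t$. Since $W$
embeds $\PP^1$, it contains polynomials of orders $0$ and $1$ at $t=0$,
and polynomials of degrees $d$ and $d-1$. Stability under $\partial_t$
would give $\dim W=d+1>4$. Stability under $t\partial_t$ means that $W$
is spanned by monomials, and these must be $1,t,t^{d-1},t^d$.
\end{proof}

\begin{prop}\label{prop:seven}
If $m\ge7$ and $X$ is not projectively equivalent to $X_d$, then
$\dim R\le7$.
\end{prop}
\begin{proof}
Suppose first that $g\ge1$. By (\ref{eq:bundle}), an automorphism that
realizes an equivalence preserves the class of $\OO_X(1)$. Only
finitely many automorphisms do so. Indeed, for $g\ge2$ the whole
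automorphism group is finite. For $g=1$ the translations have finite
index in it, and translation by $a$ preserves a class of degree $d$
only if $da=0$. Moreover $\eta_\bA$ and $S_\bA$ determine $\bA$: they
give the ratio and the common zeros of its two rows, viewed as sections
of $\OO_X(1)$, and no non-zero linear form vanishes on $X$. So the
equivalence classes are finite. By Lemma \ref{lem:covers} the fibers of
$\beta$ are finite, and $\dim R=\dim\Omega=7$.

Suppose now that $g=0$, so that $d\ge5$. View $\bA$ as a pair of
elements of $W$, modulo a common scalar. Then $\bA'$ is equivalent to
$\bA$ exactly when $\bA'\cong\bA\circ\gamma$ for some
$\gamma\in\PGL_2$. In particular the equivalent pairs form a
constructible set $E\subset\Omega\times\Omega$. For a given $\gamma$,
both entries of $\bA$ must lie in $W_\gamma$, and $\bA$ determines
$\bA'$. This leaves at most $2\dim W_\gamma-1$ parameters. Lemma
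\ref{lem:rational} gives the upper bounds
$$
\begin{array}{l|ccc}
\dim W_\gamma & 4 & 3 & \le2\\ \hline
\mbox{parameters for }\gamma & 0 & 2 & 3\\
\mbox{parameters for }\bA & 7 & 5 & 3
\end{array}
$$
and so $\dim E\le7$.

By Lemma \ref{lem:covers}, each non-empty fiber $\beta^{-1}(b)$ meets
some equivalence class in a subset $C$ of the same dimension as the
fiber. Over $b$, the fiber of $R$ is
$\beta^{-1}(b)\times\beta^{-1}(b)$, and that of $R\cap E$ contains
$C\times C$. Thus $R$ and $R\cap E$ have fibers of equal dimension over
every point of $\PP^m$. Hence $\dim R=\dim(R\cap E)\le7$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^3$ be a smooth irreducible non-planar curve. For
generic centers, the generalized Kruppa equation has finitely many
solutions if and only if $m\ge7$ and $X$ is not projectively equivalent
to $X_d$.
\end{theorem}
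\begin{proof}
Assume both conditions. The variety
$$
\{(\bA_1,\bA_2,\bO_1,\bO_2)\ :\ (\bA_1,\bA_2)\in R,\
\bO_1\in\bL_{\bA_1},\ \bO_2\in\bL_{\bA_2}\}
$$
is a $\PP^1\times\PP^1$-bundle over $R$. By Proposition
\ref{prop:seven} it has dimension at most $9$. Its fiber over a generic
point of $\PP^3\times\PP^3$ is $R(\bO_1,\bO_2)$, which therefore has
dimension at most $3$. By Proposition \ref{prop:dictionary}, $V$ is
finite.

Next let $m\le6$. The pairs $(\bN_1,\bN_2)$ form an open subset of
$\PP^5\times\PP^5$. In it, $R(\bO_1,\bO_2)$ is locally defined by $m$
equations, and it is not empty by Theorem \ref{thm:kruppa}. So
$\dim V\ge(10-m)-3>0$.

Finally let $X=X_d$. The matrices
$\bG_c={\rm diag}(1,c,c^{d-1},c^d)$, $c\ne0$, preserve $X$, so their
transposes preserve $\Upsilon$ up to a scalar. Let $\bA$ have as its
axis the line through $\bO_1$ and $\bG_c\bO_2$. Then
$(\bA,\bA\bG_c)\in R(\bO_1,\bO_2)$, and the corresponding solution has
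$\be=\pi_1(\bG_c\bO_2)$. If no coordinate of $\bO_2$ vanishes, the
points $\bG_c\bO_2$ describe an irreducible curve spanning $\PP^3$.
Hence $\be$ takes infinitely many values.
\end{proof}

The curve $X_d$ is smooth and has $m=2d-2$, so for $d\ge5$ it is a true
exception to the criterion $m\ge7$.

\subsection{Recovering the curve}

Suppose now that the projections are known. Let $K_i$ be the cone over
$Y_i$ with vertex $\bO_i$, that is, the union of the rays joining
$\bO_i$ to the points of $X$. We say that {\it no epipolar plane is
tangent twice} if the baseline misses $X$ and every epipolar plane
meets $X$ in at least $d-1$ distinct points. Tangencies are thus counted
with multiplicity. Generic centers satisfy this condition: a generic
line misses $X$ and lies in $m$ distinct tangent planes, while by the
Riemann--Hurwitz formula the projection from it has total ramification
$m$.

\begin{theorem}\label{thm:cones}
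If no epipolar plane is tangent twice, then $K_1\cap K_2$ has exactly
two irreducible components: the curve $X$, and a curve of degree
$d(d-1)$.
\end{theorem}
\begin{proof}
Take coordinates with $\bO_1=(0:0:0:1)$ and $\bO_2=(0:0:1:0)$. The
projection of $X$ from the baseline is $\eta(x)=(x_0:x_1)$. Let
$s:X\times X\to\PP^5$ send $(x,y)$ to the Pl\"ucker coordinates
$x\wedge y$ of the chord, and $(x,x)$ to those of the tangent line. Near
the diagonal $\Delta$ it is given, in a local parameter, by the nowhere
vanishing vector $x(u)\wedge x(v)/(u-v)$. So $s$ is a morphism. It is
finite, because a line meets $X$ in finitely many points.

Let $D$ be the pull-back by $s$ of the hyperplane on which the
Pl\"ucker coordinate $p_{01}$ vanishes. As sets,
$$
\Delta\cup D=\{(x,y)\ :\ \eta(x)=\eta(y)\}.
$$
Since $s$ is finite, $D$ is ample. An effective ample divisor on a
smooth irreducible projective surface is connected
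\cite[III.7.9]{Hartshorne}, so $D$ is connected.

It is also smooth. At a point $(x,y)$ with $x\ne y$, its local equation
is $\eta(u)-\eta(v)$, which is singular only if $\eta'(x)=\eta'(y)=0$.
At a point $(x,x)$, its local equation is $(\eta(u)-\eta(v))/(u-v)$,
which is singular only if $\eta'(x)=\eta''(x)=0$. The hypothesis
excludes both cases. Hence $D$ is irreducible.

It follows that $\pi_i$ is birational on $X$. Otherwise
$\pi_i(x)=\pi_i(y)$ would hold at infinitely many points of $D$, hence
on all of $D$. The projection of $Y_i$ from the epipole, which is not on
$Y_i$, would then have degree one. So $Y_i$ would be a line and $X$
would be planar.

The cone $K_i$ meets the baseline only at $\bO_i$, so $K_1\cap K_2$
misses the baseline. The rays $\bO_1x$ and $\bO_2y$ meet exactly when
$\eta(x)=\eta(y)$. If we scale so that $(x_0,x_1)=(y_0,y_1)$, they meet
at
$$
\rho(x,y)=(x_0:x_1:x_2:y_3).
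$$
Thus $K_1\cap K_2=\rho(\Delta)\cup\rho(D)=X\cup\rho(D)$, and $\rho(D)$
is irreducible. A generic epipolar plane contains $d$ distinct rays of
each cone. They meet in $d^2$ distinct points, of which $d$ come from
$\Delta$ and $d(d-1)$ from $D$. So the projection of $\rho(D)$ from the
baseline has degree $d(d-1)$. As $\rho(D)$ misses the baseline, this is
the degree of $\rho(D)$.
\end{proof}

Since $d\ge3$, the two degrees differ, and $X$ is the component of
smaller degree.

%==========================================================
\section{Applications to computational vision and earlier work}
\label{sec:discussion}

\begin{enumerate}
\item {\it Which curves determine the cameras.} By Theorem
\ref{thm:main}, the Kruppa equation of two generic views of a smooth
irreducible non-planar curve leaves finitely many epipolar geometries,
except for twisted cubics ($m=4$), rational quartics ($m=6$) and the
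curves $X_d$. For $X_d$ no other method can do better, since the
cameras $\bM_2$ and $\bM_2\bG_c$ produce the same image. We do not
treat unions of curves, which are the subject of a remark in
\cite{FKT}.

\item {\it The finiteness theorem.} Equation (\ref{eq:kruppa}), the
threshold $7$ and the count giving $\dim V\ge7-m$ are due to Fryers,
Kaminski and Teicher \cite{FKT}; see also \cite{KS}. For sufficiency,
\cite{FKT} differentiates the points of tangency along $V$, and obtains
a quadric containing these points and the baseline. It concludes from
the fact that a line and seven general points lie on no quadric, but
the points of tangency are not shown to be general. Kaminski
\cite[Section 1.1]{Kaminski} points out that this argument concerns
only the isolation of the true solution, and he lists the finiteness of
the whole solution variety as open, for curves as well as in higher
dimension. He also shows that finiteness can fail for special centers,
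and he bounds the number of solutions realized by an actual variety by
the number of polarized automorphisms. The same automorphisms appear in
Proposition \ref{prop:seven}. Our proof needs neither tangent vectors
to $V$ nor quadrics, and it covers all solutions, realized or not.

\item {\it Covers with given branch points.} The finiteness behind
Lemma \ref{lem:covers} goes back to Hurwitz \cite{Hurwitz}. Covers
branched at the same points as a projection of a plane curve are
studied, for a different purpose, by Burman and Lvovski \cite{BL}. The
degeneration to monomials in Lemma \ref{lem:rational} is a standard
device for linear series on $\PP^1$.

\item {\it The reconstruction.} In \cite{FKT}, Theorem \ref{thm:cones}
is deduced from the fact that the monodromy group of $\eta$ is the full
symmetric group. The route through smoothness and connectedness of $D$
is taken by Biswas, Kumar and Parameswaran \cite{BKP} for more general
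covers, and our smoothness check is the one in their Lemma 2.1. They
prove connectedness by means of the Galois closure. For a space curve
the chord map $s$ gives it at once.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BKP} {\sc I. Biswas, M. Kumar and A.J. Parameswaran},
{\em Genuinely ramified maps and monodromy}, arXiv:2401.08526.

\bibitem{BL} {\sc Yu. Burman and S. Lvovski},
{\em On projections of smooth and nodal plane curves},
arXiv:1311.1904.

\bibitem{FKT} {\sc M. Fryers, J.Y. Kaminski and M. Teicher},
{\em Recovering an algebraic curve using its projections from
different points. Applications to static and dynamic computational
vision}, arXiv:math/0208099, 2002; J. Eur. Math. Soc. 7, 145--172,
2005.

\bibitem{Harris} {\sc J. Harris},
{\em Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{HZ} {\sc R. Hartley and A. Zisserman},
{\em Multiple View Geometry in Computer Vision},
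Cambridge University Press, 2000.

\bibitem{Hartshorne} {\sc R. Hartshorne},
{\em Algebraic Geometry}, Springer, 1977.

\bibitem{Hurwitz} {\sc A. Hurwitz},
{\em \"Uber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten},
Math. Ann. 39, 1--61, 1891.

\bibitem{Kaminski} {\sc Y. Kaminski},
{\em Projective variety recovery from unknown linear projections},
arXiv:2504.16771.

\bibitem{KS} {\sc J.Y. Kaminski and A. Shashua},
{\em Multiple view geometry of general algebraic curves},
International Journal of Computer Vision 56, 2004.

\end{thebibliography}
\end{document}
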